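\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\|#1\|_\mu}
\newcommand{\no}[1]{\|#1\|_\omega}
\newcommand{\tm}{\widetilde m_N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp rates in the law of large numbers for Markov population
processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Models of parasitic infection and of metapopulations classify hosts or patches
by an unbounded count. Barbour and Luczak approximated such processes by a
deterministic path, to within $O(\sqrt{\log N/N})$ in a weighted $\ell_1$ norm,
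assuming many moments. We show that, under their hypotheses, the error is
$O(N^{-1/2})$ in probability. We then replace their moment hypotheses by
structural conditions that both of their examples satisfy. This gives a law of
large numbers for every initial condition of finite norm, and a rate that is
best possible for every order of moment. In the two examples, the rate
$N^{-1/2}$ holds once a moment of order greater than~3 is bounded, and fails in
general at order~3. The earlier bound used moments of orders 16 and~17.
\end{abstract}

\noindent
{\it Keywords:} Markov population processes, countably many types, optimal
rates of convergence, stochastic convolution\\
{\it AMS subject classification:} 60J27, 60B12, 92D30

\section{Introduction}\label{intro}

A host carrying parasites, or a patch occupied by animals, is naturally
described by a count, and there is seldom a good reason to cap that count.
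Models of parasitic infection (Kretzschmar 1993) and of metapopulations
(Arrigoni 2003) therefore have infinitely many types, and the heavily loaded
types change state at unbounded rates. When the number~$N$ of hosts or patches
is large, one would like to replace the random model by a system of
differential equations. This paper determines the size of the resulting error.

With finitely many types, the error is of order $N^{-1/2}$ (Kurtz 1970, 1971).
With infinitely many, Eibeck \& Wagner (2003) proved convergence without a rate.
Barbour \& Luczak (2008) obtained the bound $N^{-1/2}\log^{3/2}N$ in~$\ell_1$,
for models that can be coupled to independent particles. Our starting point is
Theorem~4.7 of Barbour \& Luczak (2012a), henceforth [BL], which gives the
order $\sqrt{\log N/N}$ in a weighted $\ell_1$ norm for a much wider class. In
the models of Kretzschmar and Arrigoni, it is applied with initial moments of
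orders 17 and~16. The order $N^{-1/2}$ can be deduced from the diffusion
approximation of Barbour \& Luczak (2012b), but this needs additional
smoothness and growth conditions and, in Arrigoni's model, a moment of order
greater than~34.

We work in the framework of [BL]. The process $X_N$ takes values in the set
$\mathcal X_+$ of finitely supported elements of $\Zp^{\Zp}$, starts from a
non-random state, and has transitions
\begin{equation}\label{rates}
 X\to X+J\quad\text{at rate}\quad N\alpha_J(N^{-1}X),
 \qquad\text{where}\quad \sum_{k\ge0}|J^k|\le J_*<\infty .
\end{equation}
We suppose throughout that the total rate out of each state is finite, that no
transition leads out of~$\mathcal X_+$, and that $X_N$ does not explode. Put
$x_N:=N^{-1}X_N$. For a weight $\phi\ge0$, write
$\|\xi\|_\phi:=\sum_k\phi(k)|\xi^k|$. We fix a weight $\mu\ge1$ and set
$\ell_\mu:=\{\xi\colon\nm\xi<\infty\}$. At each state~$\xi$ that $x_N$ can
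visit, the drift is assumed to have the form
\begin{equation}\label{drift}
 \sum_J J\alpha_J(\xi)=A\xi+F(\xi),
\end{equation}
where, for some $w\ge0$, the matrix~$A$ satisfies
\begin{equation}\label{Acond}
 A_{ij}\ge0\quad(i\ne j),\qquad A^T\mu\le w\mu .
\end{equation}
The function $F$ maps the positive cone of $\ell_\mu$ into~$\ell_\mu$, and is
Lipschitz on bounded sets. Functions on the cone are extended to~$\ell_\mu$ by
evaluating them at the positive part of the argument. The matrix~$A$
determines a semigroup~$R$ on~$\ell_\mu$, and, for $0\le x(0)\in\ell_\mu$,
\begin{equation}\label{mild}
 x(t)=R(t)x(0)+\int_0^tR(t-s)F(x(s))\,ds
\end{equation}
has a unique continuous solution on a maximal interval $[0,t_{\max})$. Its norm
tends to infinity at~$t_{\max}$ if $t_{\max}<\infty$ (Pazy 1983, Chapter~6,
Theorem~1.4). We fix $0<T<t_{\max}$, and study
\[
 \delta_N(t):=\nm{x_N(t)-x(t)},\qquad \delta_N^*:=\sup_{0\le t\le T}\delta_N(t).
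\]

Our first result, Theorem~\ref{rootN}, removes the logarithm at no cost in
hypotheses. Under the assumptions of [BL, Theorem~4.7], and indeed under weaker
ones, there is a constant~$c$ such that, if $\delta_N(0)\to0$, then
\begin{equation}\label{first}
 \limsup_{N\to\infty}\pr\Bigl[\delta_N^*>c\bigl(\delta_N(0)+\sqrt{z/N}\bigr)\Bigr]
 \le2e^{-z}\qquad\text{for all }z\ge1 .
\end{equation}
The bound for finite~$N$ has a further term, which accounts for a single large
jump. Some such term is necessary: we show in Section~\ref{counter} that the
exceptional probability $O(N^{-1}\log N)$ stated in [BL] does not hold in the
full generality claimed there.

Our main result, Theorem~\ref{main}, answers the question of how many moments
are needed. It replaces Assumptions 2.1 and~4.2 of [BL] by
Assumption~\ref{var}, which says roughly that the fast fluctuations come from
individuals changing type or dying at the rates given by~$A$, and by a single
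moment condition on the deterministic path. To illustrate it, let
$\nu_r(k):=(k+1)^r$. Suppose that $\mu=\nu_p$, that a moment of order $r>p$ is
available, and that $\log(1+|A_{kk}|)=O((k+1)^d)$ for some $d\ge1$. Thus $d=1$
covers all rates of at most exponential growth. Then
\begin{equation}\label{second}
 \pr[\delta_N^*>y]\le c\,\{\delta_N(0)+\psi_N\}/y,\qquad 0<y\le1,\ N\ge2,
\end{equation}
where
\begin{equation}\label{psi}
 \psi_N=\psi_N(p,r,d):=
 \begin{cases}
  N^{-1/2}, & r>2p+d,\\
  \sqrt{\log N/N}, & r=2p+d,\\
  N^{-(r-p)/(r+d)}, & p<r<2p+d .
 \end{cases}
\end{equation}
Theorem~\ref{lower} shows that $\psi_N$ is the best possible order, for every
$p$, $r$ and~$d$. With no moment beyond $\nm{x(0)}<\infty$, the law of large
numbers itself still holds, provided that a Markov chain associated with $A$
and~$\mu$ does not explode (Corollary~\ref{lln}). That proviso cannot be
dropped. The models of Kretzschmar and Arrigoni have $p=d=1$.

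As in [BL], the proofs compare \eqref{mild} with a similar equation for~$x_N$,
and the difficulty lies in bounding a stochastic convolution. For
Theorem~\ref{rootN}, we construct a Hilbert space inside~$\ell_\mu$ on which
$R$ is contractive up to an exponential factor. This is a change of density, in
the spirit of Johnson \& Jones (1978) and Weis (1982). It allows us to use the
dilation method of Hausenblas \& Seidler (2001), together with an exponential
inequality of the kind proved by Pinelis (1994). For Theorem~\ref{main}, we
group the types into dyadic blocks, as is usual for empirical measures of
independent samples (Fournier \& Guillin 2015). Test functions on each block are
then extended harmonically to the later blocks. The extended functions vary
slowly under the semigroup, however fast the later types move, so that each
block can be given a time grid that does not depend on~$N$.

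Section~\ref{semigroup} contains the facts about~$R$ that we need, and
Section~\ref{fluct} the bounds on the stochastic convolution. The approximation
theorems are proved in Section~\ref{approx}. Applications and lower bounds are
given in Section~\ref{examples}. Inequalities, squares and absolute values of
vectors are meant coordinatewise, $e^{(k)}$ is the $k$th unit vector, and $c$
denotes a positive constant, not depending on~$N$, whose value may change.

\section{Semigroup properties}\label{semigroup}

We first recall the construction in [BL, Theorem~3.1]. By \eqref{Acond},
\begin{equation}\label{Q}
 Q_{ij}:=A_{ji}\mu(j)/\mu(i)-w\one_{\{i=j\}}
\end{equation}
is the $Q$-matrix of a Markov chain with killing. If $P$ is its minimal
transition function, then $R_{ji}(t):=e^{wt}\mu(i)P_{ij}(t)/\mu(j)$ defines a
strongly continuous semigroup on~$\ell_\mu$, and $R'(t)=R(t)A$ entry by entry.
For finitely supported~$\xi$, we have $A\xi\in\ell_\mu$, and hence
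\begin{equation}\label{deriv}
 R(t)\xi=\xi+\int_0^tR(s)A\xi\,ds\quad\text{in }\ell_\mu .
\end{equation}
Since $P$ is minimal, $R$ is the increasing limit of the iterates, started from
zero, of the equations
\[
 R_{ji}(t)=\one_{\{i=j\}}e^{A_{ii}t}
 +\int_0^te^{A_{ii}s}\sum_{l\ne i}A_{li}R_{jl}(t-s)\,ds .
\]
Thus $R$ depends only on~$A$, and $R_{ii}(t)\ge e^{A_{ii}t}$. Induction along
the iterates also shows that, for any weight $\phi\ge0$,
\begin{equation}\label{weight}
 A^T\phi\le w\phi\quad\Longrightarrow\quad R^T(t)\phi\le e^{wt}\phi,
 \quad\text{so that}\quad\|R(t)\xi\|_\phi\le e^{wt}\|\xi\|_\phi .
\end{equation}
If two weights satisfy $A^T\phi\le w\phi$, then so does their minimum, because
the off-diagonal entries of~$A$ are non-negative.

The first lemma provides the Hilbert space.

\begin{lemma}\label{hilbert}
Suppose that the weight $\zeta>0$ satisfies
\begin{equation}\label{Z}
 Z^2:=\sum_{k\ge0}\frac{\mu(k)^2(1+|A_{kk}|)}{\zeta(k)}<\infty .
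\end{equation}
Then there is a Hilbert space $\mathbb H\subset\ell_\mu$ on which
$e^{-(w+1)t}R(t)$ is a strongly continuous contraction semigroup, and whose norm
satisfies
\[
 \nm\xi\le Z\sqrt{w+1}\,|\xi|_{\mathbb H},\qquad
 |\xi|_{\mathbb H}^2\le\sum_{k\ge0}\zeta(k)(\xi^k)^2 .
\]
\end{lemma}

\begin{proof}
Put $g^k:=(w+1-A_{kk})\mu(k)/\zeta(k)$, which is positive since $A_{kk}\le w$,
and let $h:=\int_0^\infty e^{-(w+1)t}R(t)g\,dt$. From \eqref{weight}, from
$R_{kk}(t)\ge e^{A_{kk}t}$ and from the semigroup property, respectively,
\[
 \nm h\le\nm g\le(w+1)Z^2,\qquad h^k\ge\mu(k)/\zeta(k),\qquad
 R(t)h\le e^{(w+1)t}h .
\]
Let $\mathbb H$ consist of the sequences for which
$|\xi|_{\mathbb H}^2:=\sum_k\mu(k)(\xi^k)^2/h^k$ is finite. The two norm
inequalities follow from the first two properties of~$h$ and the
Cauchy--Schwarz inequality. The latter also gives
$(R(t)\xi)^2\le(R(t)h)\,(R(t)(\xi^2/h))$ in each coordinate, so that
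\[
 |R(t)\xi|_{\mathbb H}^2\le e^{(w+1)t}\nm{R(t)(\xi^2/h)}
 \le e^{(2w+1)t}|\xi|_{\mathbb H}^2 .
\]
As $t\to0$, $R(t)\xi\to\xi$ coordinatewise, and hence weakly in~$\mathbb H$.
Since also $\limsup|R(t)\xi|_{\mathbb H}\le|\xi|_{\mathbb H}$, the convergence
is in norm.
\end{proof}

For the rest of this section, suppose that $w=0$ and that $A^T\one\le0$. Then
$A^T$ is itself a $Q$-matrix. Let $Y$ be its minimal chain, sent to a cemetery
state~$\partial$ when it is killed or explodes. We set $Y_\infty:=\partial$, and
let all functions vanish at~$\partial$, so that $R^T(t)f(i)=\E_if(Y_t)$. Call
$\phi\ge0$ \emph{excessive} if $A^T\phi\le0$. By \eqref{weight}, $\phi(Y_t)$ is
then a non-negative right-continuous supermartingale. For a finite set
$K\subset\Zp$ and a function $u$ defined on~$K$, define the harmonic extension
\[
 H_Ku(i):=\E_iu(Y_{\tau_K}),\qquad\tau_K:=\inf\{t\ge0\colon Y_t\in K\}.
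\]
It agrees with $u$ on~$K$. The point of the next lemma is that the rates
outside~$K$ do not appear in it.

\begin{lemma}\label{slow}
Let $\phi$ be excessive, let $|u|\le\phi$ on~$K$, and put
$q:=\max_{k\in K}|A_{kk}|$. Then $|H_Ku|\le\phi$, and
$|R^T(t)H_Ku-H_Ku|\le2qt\phi$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Write $\tau:=\tau_K$. Optional stopping gives $\E_i\phi(Y_\tau)\le\phi(i)$, and
hence the first claim. Let $\tau':=\inf\{s\ge t\colon Y_s\in K\}$, so that
$R^T(t)H_Ku(i)=\E_iu(Y_{\tau'})$, and let $\sigma$ be the time of the first jump
after~$\tau$. If $\sigma>t$, then $Y_{\tau'}=Y_\tau$. If $\sigma\le t$, then
$\tau'\ge\sigma$. By optional stopping once more,
\[
 |\E_iu(Y_{\tau'})-\E_iu(Y_\tau)|
 \le\E_i[\phi(Y_\tau)+\phi(Y_\sigma);\ \tau<\infty,\ \sigma-\tau\le t].
\]
Given $Y_\tau=k$, the event $\{\sigma-\tau\le t\}$ has probability at most $qt$
and is independent of~$Y_\sigma$, and $\phi(Y_\sigma)$ has mean at most
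$\phi(k)$. The right-hand side is thus at most
$2qt\,\E_i\phi(Y_\tau)\le2qt\phi(i)$.
\end{proof}

Harmonic extensions suffice to control the $\mu$-norm, apart from a tail.

\begin{lemma}\label{decomp}
Let $\emptyset=K_0\subset K_1\subset\dots\subset K_m$ be finite sets, let
$B_n:=K_n\setminus K_{n-1}$, and let
$\mathcal H_n:=\{H_{K_n}u\colon|u|=\mu\one_{B_n}\}$, a set of $2^{|B_n|}$
functions. Then, for all $\xi\in\ell_\mu$,
\[
 \nm\xi\le2\sum_{n=1}^m\max_{f\in\mathcal H_n}f^T\xi
 +2\sum_{k\notin K_m}\mu(k)|\xi^k| .
\]
\end{lemma}

\begin{proof}
Write $H_n:=H_{K_n}$, so that $H_0=0$. Choose $v$ with $|v|=\mu$ and
$v^T\xi=\nm\xi$. The strong Markov property gives $H_nH_{n-1}=H_{n-1}$, whence
\[
 v=\sum_{n=1}^mH_nu_n+(v-H_mv),\qquad u_n:=(v-H_{n-1}v)\one_{K_n}.
\]
Each function $v-H_nv$ vanishes on~$K_n$, and is bounded in modulus by $2\mu$,
by Lemma~\ref{slow}. This deals with the last term. It also shows that $u_n/2$
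is a convex combination of the functions~$u$ with $|u|=\mu\one_{B_n}$, which
deals with the others.
\end{proof}

\section{Fluctuation bounds}\label{fluct}

The quantity to be controlled is
\begin{equation}\label{mdef}
 \tm(t):=x_N(t)-R(t)x_N(0)-\int_0^tR(t-s)F(x_N(s))\,ds .
\end{equation}
Applying \eqref{deriv} to $s\mapsto R(t-s)x_N(s)$ between jumps, as in
[BL, Lemma~4.1], identifies it as a stochastic convolution:
\begin{equation}\label{conv}
 \tm(t)=\frac1N\sum_{s\le t}R(t-s)\Delta X_N(s)
 -\int_0^t\sum_J\alpha_J(x_N(s))R(t-s)J\,ds .
\end{equation}
Here $\sum_J\alpha_J(\xi)\nm J<\infty$ at each state $\xi=N^{-1}X$. Indeed, the
negative part of any possible jump is at most~$X$, and the sum over the positive
parts is then finite by \eqref{drift}. All local martingales below are localized
by the exit times of~$X_N$ from finite sets of states.

For a weight~$\zeta$, define $\zeta_*(u):=\inf\{\zeta(k)\colon\mu(k)>u\}$, with
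$\inf\emptyset=\infty$, and
\[
 \pi_N(a):=\pr\Bigl[\int_0^T\sum_J\alpha_J(x_N(s))\|J\|_\zeta\,ds>a\Bigr].
\]

\begin{lemma}\label{gauss}
Suppose that \eqref{Z} holds, and let $a>0$. There is a constant~$c$, depending
only on $a,T,w,J_*$ and~$Z$, such that, for all $N\ge1$ and $z\ge1$,
\[
 \pr\Bigl[\sup_{t\le T}\nm{\tm(t)}>c\sqrt{z/N}\Bigr]
 \le2e^{-z}+\frac{aN}{\zeta_*(\sqrt{N/z})}+\pi_N(a).
\]
\end{lemma}

\begin{proof}
We stop at time~$T$, or earlier if
$\int_0^t\sum_J\alpha_J(x_N(s))\|J\|_\zeta\,ds$ passes~$a$. This accounts for
the term $\pi_N(a)$. Call $J$ \emph{small} if $\|J\|_\zeta\le N/z$, and
\emph{large} otherwise, and split both terms of \eqref{conv} accordingly.

For the small jumps, we use Lemma~\ref{hilbert} and the dilation theorem for
strongly continuous contraction semigroups (Sz.-Nagy \& Foias 1970,
Theorem~I.8.1). There are a Hilbert space containing~$\mathbb H$, which we
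regard as a real space with norm $|\cdot|$, and a strongly continuous group~$U$
of linear isometries on it, such that $e^{-(w+1)t}R(t)=\Pi U(t)$ on~$\mathbb H$
for $t\ge0$. Here $\Pi$ is the orthogonal projection onto~$\mathbb H$. The
contribution of the small jumps to $\tm(t)$ is therefore
\[
 \sqrt{J_*/(Nz)}\;e^{(w+1)t}\,\Pi U(t)M(t),
\]
where $M$ is the compensated sum, over the small jumps, of the vectors
$\sqrt{z/(NJ_*)}\,e^{-(w+1)s}U(-s)\Delta X_N(s)$. Since
$|J|_{\mathbb H}^2\le J_*\|J\|_\zeta$, we have $|\Delta M|\le1$, and the
compensator $V$ of $\sum|\Delta M|^2$ is at most~$az$.

The second derivative of $\Phi(y):=\exp\sqrt{1+|y|^2}$ has norm at most
$2\Phi(y)$, so that
\[
 \Phi(y+v)-\Phi(y)-D\Phi(y)v\le3|v|^2\Phi(y),\qquad|v|\le1 .
\]
Hence $\Phi(M)e^{-3V}$ is a supermartingale starting from~$e$, and
$\pr[\sup|M|>1+3az+z]\le e^{-z}$. Off this event, by Lemma~\ref{hilbert}, the
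small jumps contribute at most
$Z\sqrt{(w+1)J_*}\,e^{(w+1)T}(2+3a)\sqrt{z/N}$ to $\nm{\tm(t)}$.

For large $J$, the Cauchy--Schwarz inequality gives
\[
 \nm J\le Z\sqrt{J_*\|J\|_\zeta}\le Z\sqrt{J_*z/N}\,\|J\|_\zeta .
\]
Their part of the integral in \eqref{conv} thus has norm at most
$ae^{wT}Z\sqrt{J_*z/N}$. The number~$n$ of large jumps has compensator at most
$az$, so that $\E e^n\le e^{(e-1)az}$ and $\pr[n>(1+2a)z]\le e^{-z}$. Finally,
the expected number of jumps that change a coordinate~$k$ with
$\mu(k)>\sqrt{N/z}$ is at most $aN/\zeta_*(\sqrt{N/z})$. If there are no such
jumps and $n\le(1+2a)z$, then the large jumps contribute at most
$e^{wT}J_*(1+2a)\sqrt{z/N}$ to the norm of the first term in \eqref{conv}.
\end{proof}

Lemma~\ref{gauss} charges for every jump. This is wasteful for types that change
quickly, because their fluctuations are also forgotten quickly. To exploit this,
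we define, for bounded~$f$,
\[
 \Gamma f(i):=\sum_{j\ne i}A_{ji}\{f(j)-f(i)\}^2+\{w-(A^T\one)(i)\}f(i)^2 .
\]

\begin{assumption}\label{var}
We have $A^T\one\le w\one$. Furthermore, there are a constant $\Lambda\ge1$ and
a map~$b$ of the positive cone of $\ell_\mu$ into itself, Lipschitz on bounded
sets, such that $|F|\le b$ and
\begin{equation}\label{varbound}
 \sum_J\alpha_J(\xi)(f^TJ)^2\le\Lambda\,\xi^T\Gamma f+b(\xi)^Tf^2
\end{equation}
for all bounded $f$ and all states $\xi$ that $x_N$ can visit.
\end{assumption}

The first term in \eqref{varbound} absorbs the changes of type and the deaths
that are recorded in~$A$, whatever their rates. The remaining transitions can be
put into~$b$, using $(f^TJ)^2\le J_*\sum_k|J^k|f(k)^2$.

In the next two lemmas we take $w=0$; the general case is reduced to this one in
Section~\ref{approx}. Then $\Gamma f=A^T(f^2)-2fA^Tf$. Set
$\theta:=1/(9\Lambda J_*)$ and
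\[
 y_N(t):=x_N(t)+2\int_0^tR(t-s)b(x_N(s))\,ds .
\]

\begin{lemma}\label{expo}
Suppose that \eqref{Acond} and Assumption~\ref{var} hold with $w=0$. Fix $t>0$
and a function $v$ with $|v|\le1$, and put $v_s:=R^T(t-s)v$. Then, for every
stopping time $\tau\le t$,
\[
 \E\exp\bigl\{N\theta\,[v_\tau^T\tm(\tau)-(v_\tau^2)^Ty_N(\tau)]\bigr\}\le1 .
\]
\end{lemma}

\begin{proof}
We have $|v_s|\le1$ and, by \eqref{deriv}, $(\partial_s+A^T)v_s=0$. The function
$g_s:=\theta(v_s-v_s^2)$ therefore satisfies
\[
 (\partial_s+A^T)g_s=-\theta\,\Gamma v_s,\qquad
 \Gamma g_s\le9\theta^2\,\Gamma v_s,\qquad|g_s|\le2\theta|v_s| .
\]
The process
\[
 \mathcal E(s):=\exp\Bigl\{g_s^TX_N(s)-g_0^TX_N(0)-N\int_0^s\Psi_u(x_N(u))\,du\Bigr\}
\]
is a positive local martingale, where
$\Psi_s(\xi):=\xi^T\partial_sg_s+\sum_J\alpha_J(\xi)(e^{g_s^TJ}-1)$. Now
$|g_s^TJ|\le1$, and $e^y-1\le y+y^2$ for $|y|\le1$. So \eqref{drift} and
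\eqref{varbound} give
\begin{align*}
 \Psi_s(\xi)&\le(9\theta^2\Lambda-\theta)\,\xi^T\Gamma v_s+F(\xi)^Tg_s
 +4\theta^2b(\xi)^Tv_s^2\\
 &\le\theta F(\xi)^Tv_s+2\theta\,b(\xi)^Tv_s^2 .
\end{align*}
For $u\le s$ we have $v_u=R^T(s-u)v_s$, and hence $v_u^2\le R^T(s-u)(v_s^2)$ by
Jensen's inequality. Using \eqref{mdef}, and discarding the non-negative term
$(v_0^2)^Tx_N(0)$, we obtain
\[
 \log\mathcal E(s)\ge N\theta\,[v_s^T\tm(s)-(v_s^2)^Ty_N(s)].
\]
The lemma follows, since $\E\mathcal E(\tau)\le1$.
\end{proof}

We now introduce a second weight~$\nu$, which measures the moment that is
available. It is required to satisfy
\begin{equation}\label{nu}
 \nu\ge\mu,\qquad\lim_{k\to\infty}\nu(k)/\mu(k)=\infty,\qquad A^T\nu\le w\nu .
\end{equation}
The sets $K_n:=\{k\colon\nu(k)<2^n\mu(k)\}$ are then finite, and $K_0$ is empty.
With $\max\emptyset=0$, define
\[
 \mu_n:=\max_{k\in K_n}\mu(k),\qquad q_n:=\max_{k\in K_n}|A_{kk}|,\qquad
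 D_n:=|K_n|+\log(1+q_n),
\]
and
\begin{equation}\label{epsN}
 \eps_N:=\min_{m\ge0}\Bigl\{2^{-m}+\frac1N\sum_{n=1}^m2^{m-n}\mu_nD_n\Bigr\}.
\end{equation}
Note that $\eps_N\to0$ in all cases, and that $\eps_N=O(N^{-1/2})$ if
$\sum_n2^{-n}\mu_nD_n$ is finite.

\begin{lemma}\label{key}
Suppose that \eqref{Acond}, \eqref{nu} and Assumption~\ref{var} hold with $w=0$.
Let $\eps\ge\eps_N$ and $\omega:=\min(\mu,\eps\nu)$. For a stopping time
$\tau\le T$, put
\[
 W(\tau):=\no{x_N(0)}+\E\int_0^\tau\no{b(x_N(s))}\,ds .
\]
Then
\[
 \E\no{x_N(\tau)}\le W(\tau)\qquad\text{and}\qquad
 \E\nm{\tm(\tau)}\le62\,W(\tau)+c\,\eps_N,
\]
where $c$ depends only on $T$, $\Lambda$ and~$J_*$.
\end{lemma}

\begin{proof}
The weight $\omega$ is excessive. By \eqref{drift}, the drift of $\omega^Tx_N$ is
thus at most $\omega^Tb(x_N)$, and the first inequality follows by localization
and Fatou's lemma. Together with \eqref{weight} and \eqref{mdef}, it gives
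\begin{equation}\label{omega}
 \E\no{y_N(\tau)}\le3W(\tau),\qquad\E\no{\tm(\tau)}\le2W(\tau).
\end{equation}

Let $m$ attain the minimum in \eqref{epsN}, so that $2^{-m}\le\eps$. We apply
Lemma~\ref{decomp} to $K_0,\dots,K_m$. Only the indices in
$I:=\{1\le n\le m\colon B_n\ne\emptyset\}$ contribute. For $n\in I$, put
\[
 a_n:=2^{n-m},\qquad\eta_n:=2^{-|K_n|-3},\qquad
 M_n:=\lceil T(1+q_n)/\eta_n\rceil .
\]
The numbers $|K_n|$, $n\in I$, are distinct positive integers. Also,
$k\notin K_{n-1}$ implies that $2^n\le2\nu(k)/\mu(k)$. Summing geometric series,
we find that
\begin{equation}\label{sums}
 \sum_{n\in I}\eta_n\le\tfrac18,\qquad
 \sum_{n\in I}a_n\mu\one_{K_{n-1}^c}\le4\omega .
\end{equation}
Moreover, $a_n\mu\le2\omega$ on~$B_n$, and $\omega=\mu$ off~$K_m$.

Each $f\in\mathcal H_n$ vanishes on $K_{n-1}$ and, by Lemma~\ref{slow},
satisfies $|f|\le\min(\mu,\mu_n)$. We can therefore use Lemma~\ref{expo} with
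$v=a_nf/\mu_n$, with $t$ in the grid $\{jT/M_n\colon1\le j\le M_n\}$, and with
the stopping time $\tau\wedge t$. Let $\Theta_n$ be the maximum of zero and of
the resulting $2^{|B_n|}M_n$ exponents. By Jensen's inequality,
\begin{equation}\label{Theta}
 \E\Theta_n\le\log\E e^{\Theta_n}\le\log(1+2^{|K_n|}M_n)\le cD_n,
\end{equation}
with $c$ depending only on~$T$.

Now let $t$ be the first point of the $n$th grid with $t\ge\tau$, and write
$f_\tau:=R^T(t-\tau)f$ for $f\in\mathcal H_n$. The definition of $\Theta_n$ gives
\[
 f_\tau^T\tm(\tau)\le\frac{a_n}{\mu_n}(f_\tau^2)^Ty_N(\tau)
 +\frac{\mu_n\Theta_n}{N\theta a_n}.
\]
Since $q_n(t-\tau)\le\eta_n$, Lemma~\ref{slow}, applied with $\phi=\mu$ and with
$\phi=2\omega/a_n$, shows that
\[
 |f_\tau-f|\le2\eta_n\mu,\qquad a_n|f_\tau-f|\le4\eta_n\omega .
\]
As $f_\tau^2\le\mu_n|f_\tau|$, it follows that, for every $f\in\mathcal H_n$,
\[
 f^T\tm(\tau)\le2\eta_n\nm{\tm(\tau)}
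 +\bigl(a_n\mu\one_{K_{n-1}^c}+4\eta_n\omega\bigr)^Ty_N(\tau)
 +\frac{\mu_n\Theta_n}{N\theta a_n}.
\]
Substituting into Lemma~\ref{decomp} and using \eqref{sums}, we get
\[
 \nm{\tm(\tau)}\le\tfrac12\nm{\tm(\tau)}+9\no{y_N(\tau)}+2\no{\tm(\tau)}
 +\frac2{N\theta}\sum_{n\in I}2^{m-n}\mu_n\Theta_n .
\]
The first term on the right is finite, and can be moved to the left. Taking
expectations, the lemma follows from \eqref{omega}, \eqref{Theta}
and~\eqref{epsN}.
\end{proof}

\section{Main approximation}\label{approx}

The assumptions of Section~\ref{intro} remain in force. Let
$\Xi_T:=\sup_{t\le T}\nm{x(t)}$. Let $L$ be a Lipschitz constant on
$\{\nm\xi\le\Xi_T+1\}$ for~$F$, and also for~$b$ when Assumption~\ref{var} is
made. Subtracting \eqref{mild} from \eqref{mdef} shows that
\begin{equation}\label{gron}
 \delta_N(t)\le e^{wT}\delta_N(0)+Le^{wT}\int_0^t\delta_N(s)\,ds+\nm{\tm(t)}
\end{equation}
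for any $t\le T$ such that $\delta_N(s)\le1$ for all $s<t$.

\begin{theorem}\label{rootN}
Suppose that $\zeta$ satisfies \eqref{Z}, and let $a>0$. There is a
constant~$c_1$, depending only on $a,T,w,J_*,Z$ and~$L$, such that
\begin{equation}\label{rootNbound}
 \pr\Bigl[\delta_N^*>c_1\bigl(\delta_N(0)+\sqrt{z/N}\bigr)\Bigr]
 \le2e^{-z}+\frac{aN}{\zeta_*(\sqrt{N/z})}+\pi_N(a)
\end{equation}
whenever $z\ge1$ and $c_1(\delta_N(0)+\sqrt{z/N})<1$. For fixed~$z$, the middle
term tends to zero as $N\to\infty$.

Under the hypotheses of {\rm[BL, Theorem~4.7]}, condition \eqref{Z} holds and
$\pi_N(a)=O(N^{-1})$ for some~$a$. In particular, \eqref{first} is then true.
\end{theorem}

\begin{proof}
Off the exceptional event of Lemma~\ref{gauss}, Gronwall's inequality applied to
\eqref{gron} gives $\delta_N(t)\le c_1(\delta_N(0)+\sqrt{z/N})<1$ for all
$t\le T\wedge\inf\{s\colon\delta_N(s)>1\}$. By right-continuity, the infimum
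then exceeds~$T$, and \eqref{rootNbound} follows. By \eqref{Z},
$\mu(k)^2/\zeta(k)\to0$. Hence $u^2/\zeta_*(u)\to0$ as $u\to\infty$, which is
the claim about the middle term.

Assumption~4.2 of [BL] provides a weight~$\zeta$ for which
$\sum_k\mu(k)(1+|A_{kk}|)/\sqrt{\zeta(k)}$ is finite. The squares of the terms
are then summable, which implies \eqref{Z}. Under the hypotheses of their
theorem, $X_N$ does not explode [BL, Lemma~2.2], and there is a constant~$a_0$
such that $\sup_{t\le T}\sum_J\alpha_J(x_N(t))\|J\|_\zeta\le a_0$ with
probability $1-O(N^{-1})$ [BL, Corollary~2.5]. So we can take $a=a_0T$.
\end{proof}

If, in addition to the hypotheses of [BL], we have $\zeta\ge\mu^\beta$ for some
$\beta>4$, then the choice $z=\log N$ recovers their error bound, with
exceptional probability $O(N^{-1})$. The weights chosen in the examples of [BL]
have $\zeta=\mu^7$.

We turn to the main theorem. It makes no moment assumption about~$X_N$, not even
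at time zero.

\begin{theorem}\label{main}
Suppose that Assumption~\ref{var} holds, that $\nu$ satisfies \eqref{nu}, and
that the solution of \eqref{mild} satisfies
\begin{equation}\label{moment}
 \|x(0)\|_\nu+\int_0^T\|b(x(s))\|_\nu\,ds\le C_*<\infty .
\end{equation}
Then, with $\eps_N$ as in \eqref{epsN}, for all $N\ge1$ and $0<y\le1$,
\[
 \pr\Bigl[\sup_{0\le t\le T}\nm{x_N(t)-x(t)}>y\Bigr]
 \le\frac{c_2}y\,\bigl\{\nm{x_N(0)-x(0)}+\eps_N\bigr\},
\]
where $c_2$ depends only on $T,w,J_*,\Lambda,L$ and~$C_*$.
\end{theorem}

\begin{proof}
We first reduce to the case $w=0$. Replace $A$, $F(\xi)$ and $b(\xi)$ by $A-wI$,
$F(\xi)+w\xi$ and $b(\xi)+w|\xi|$. The drift and $\Gamma$ are unchanged, and
$R(t)$ becomes $e^{-wt}R(t)$. By \eqref{mild}, the derivative of $R(t-s)x(s)$
in~$s$ is $R(t-s)F(x(s))$. Integrating the derivative of
$e^{-w(t-s)}R(t-s)x(s)$ thus shows that $x$ also solves the new version
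of~\eqref{mild}. From \eqref{mild}, \eqref{weight} and \eqref{moment}, we have
$\|x(t)\|_\nu\le e^{wT}C_*$, so that $C_*$ grows at most by the factor
$1+wTe^{wT}$. Finally, $L$ grows at most by~$w$, and $\eps_N$ at most by the
factor $1+\log(1+w)$.

So let $w=0$, and take $\eps=\eps_N$ in Lemma~\ref{key}. Put
$\tau:=T\wedge\inf\{t\le T\colon\delta_N(t)>y\}$. Since $\omega\le\mu$ and
$\omega\le\eps\nu$, we have, for $s<\tau$,
\[
 \no{x_N(0)}\le\delta_N(0)+\eps\|x(0)\|_\nu,\qquad
 \no{b(x_N(s))}\le L\delta_N(s)+\eps\|b(x(s))\|_\nu .
\]
Hence
\begin{equation}\label{Wbound}
 W(t\wedge\tau)\le\delta_N(0)+C_*\eps+L\,\E\int_0^{t\wedge\tau}\delta_N(s)\,ds .
\end{equation}
Combining this with \eqref{gron} and Lemma~\ref{key} gives
\[
 \E\delta_N(t\wedge\tau)\le63\,\delta_N(0)+(62C_*+c)\eps
 +63L\,\E\int_0^{t\wedge\tau}\delta_N(s)\,ds .
\]
The last expectation is at most~$T$, so the left-hand side is bounded in~$t$.
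That expectation is also at most $\int_0^t\E\delta_N(s\wedge\tau)\,ds$, and
Gronwall's inequality yields $\E\delta_N(\tau)\le c_2(\delta_N(0)+\eps)$. On
$\{\delta_N^*>y\}$ we have $\delta_N(\tau)\ge y$, by right-continuity, and
Markov's inequality completes the proof.
\end{proof}

\begin{corollary}\label{power}
In Theorem~\ref{main}, suppose that $\mu$ and $\nu$ lie between constant
multiples of $\nu_p$ and of~$\nu_r$, respectively, where $0\le p<r$, and that
$\log(1+|A_{kk}|)=O((k+1)^d)$ for some $d\ge1$. Then \eqref{second} holds.
\end{corollary}

\begin{proof}
If $k\in K_n$, then $k+1\le c2^{n/(r-p)}$. Hence $\mu_nD_n\le c2^{n\beta}$, with
$\beta:=(p+d)/(r-p)$. The sum in \eqref{epsN} is thus $O(2^m)$, $O(m2^m)$ or
$O(2^{m\beta})$, according as $\beta<1$, $\beta=1$ or $\beta>1$. These are the
three cases of~\eqref{psi}. In each of them, choosing $m$ with $2^{-m}$ of
order~$\psi_N$ gives $\eps_N=O(\psi_N)$.
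\end{proof}

A suitable weight $\nu$ can also be constructed from the solution itself.

\begin{corollary}\label{lln}
Suppose that Assumption~\ref{var} holds, and that the chain with
$Q$-matrix~\eqref{Q} does not explode. Then, for every $x(0)\ge0$ in~$\ell_\mu$
and every $T<t_{\max}$, $\delta_N(0)\to0$ implies that $\delta_N^*\to0$ in
probability.
\end{corollary}

\begin{proof}
Let $\sigma_l$ be the time at which this chain first enters $\{l,l+1,\dots\}$,
and put $h_l(i):=\E_ie^{-\sigma_l}$. Conditioning on the first jump gives
$Qh_l(i)=h_l(i)$ for $i<l$. For $i\ge l$, we have $h_l(i)=1$ and $Qh_l(i)\le0$.
Hence $\phi_l:=\mu h_l$ satisfies $A^T\phi_l\le(w+1)\phi_l$. As the chain does
not explode, $\phi_l\to0$ pointwise as $l\to\infty$.

The vector $\bar x:=x(0)+\int_0^Tb(x(s))\,ds$ belongs to~$\ell_\mu$. By
dominated convergence, we can choose $l(j)$ so that
$\phi_{l(j)}^T\bar x\le2^{-j}$, and $\phi_{l(j)}(i)\le2^{-j}$ for all $i\le j$.
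Then $\nu:=\mu+\sum_{j\ge1}\phi_{l(j)}$ is finite, and it satisfies
\eqref{moment} and~\eqref{nu}, with $w+1$ in place of~$w$. Since \eqref{Acond}
and Assumption~\ref{var} remain true when $w$ is increased, Theorem~\ref{main}
applies, and $\eps_N\to0$.
\end{proof}

\noindent{\bf Remark.} The rates may be allowed to depend on~$N$. Suppose that
\eqref{drift} holds with some $F_N$ in place of~$F$, that Assumption~\ref{var}
holds with $\Lambda$ and~$b$ independent of~$N$, and that $|F_N|\le b$ as well.
Let $x$ still be defined using~$F$. Suppose that, for some $\eps\ge\eps_N$ and
with $\omega=\min(\mu,\eps\nu)$,
\begin{equation}\label{FN}
 \nm{F_N(\xi)-F(\xi)}\le c_0\no\xi
\end{equation}
at all states $\xi$ of $x_N$ with $\nm\xi\le\Xi_T+1$. Then Theorem~\ref{main}
holds with $\eps$ in place of~$\eps_N$, and with $c_2$ depending also on~$c_0$.
To see this, reduce to $w=0$ as before, and define $\tm$ using~$F_N$. Lemmas
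\ref{expo} and~\ref{key} are unchanged. At time $t\wedge\tau$, the right-hand
side of \eqref{gron} acquires an extra term, whose mean is at most
$c_0TW(t\wedge\tau)$ by the first part of Lemma~\ref{key}. This is bounded
in~\eqref{Wbound}, and the proof ends as before.

\section{Examples}\label{examples}

We first treat the two models considered in [BL], using their choices of $A$,
$F$ and $\mu=\nu_1$. Much of the argument is common to both. For each model, we
shall check the following three properties.
\begin{itemize}
\item[(a)] $\sum_J\alpha_J(\xi)\mu^TJ\le c\nm\xi$.
\item[(b)] For $r=0$ and for each $r\ge1$, $A^T\nu_r\le w\nu_r$ if $w$ is large
enough.
\item[(c)] Assumption~\ref{var} holds with
\[
 b^k(\xi):=C(1+\nm\xi)\bigl(\xi^{k-1}+\xi^k+\xi^{k+1}+\one_{\{k=0\}}\bigr),
\]
for some constant $C$, where $\xi^{-1}:=0$.
\end{itemize}
This function $b$ is clearly Lipschitz on bounded sets.

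Only finitely many states have $\mu$-norm below a given level. So (a) implies
that $X_N$ does not explode, and that $\E\nm{x_N(t)}\le e^{ct}\nm{x_N(0)}$.
From (b) we have $Q(\nu_2/\mu)\le0$, where $\nu_2/\mu$ tends to infinity, so the
chain \eqref{Q} does not explode either. Thus Corollary~\ref{lln} applies.
Approximating $x(0)$ by states $x_N(0)$ and using Fatou's lemma, we deduce that
$\nm{x(t)}\le e^{ct}\nm{x(0)}$ for $t<t_{\max}$. Hence $t_{\max}=\infty$.

Next, let $r>1$, and suppose that $\|x(0)\|_{\nu_r}<\infty$. For $l\ge1$, the
weight $\phi:=\min(\nu_r,l\mu)$ satisfies $A^T\phi\le w\phi$, $\phi(0)=1$ and
$\phi(k\pm1)\le2^r\phi(k)$. Hence $\|b(x(s))\|_\phi\le c(1+\|x(s)\|_\phi)$ on
$[0,T]$, with $c$ independent of~$l$. Also, $\|x(s)\|_\phi\le l\,\Xi_T$ is
finite. Gronwall's inequality, applied to \eqref{mild}, therefore bounds
$\sup_{s\le T}\|x(s)\|_\phi$ uniformly in~$l$. Letting $l\to\infty$ gives
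\eqref{moment} with $\nu=\nu_r$.

The conclusion, for both models, is as follows. \emph{The law of large numbers
holds in the $\mu$-norm whenever $x(0)$ has a finite first moment and
$\delta_N(0)\to0$. If $x(0)$ has a finite moment of order $r>1$, then
\eqref{second} holds with}
\begin{equation}\label{three}
 \psi_N=N^{-1/2}\ \ (r>3),\qquad\sqrt{\log N/N}\ \ (r=3),\qquad
 N^{-(r-1)/(r+1)}\ \ (r<3),
\end{equation}
\emph{and with a constant that depends on $x(0)$ only through a bound for that
moment.}

\subsection{Kretzschmar's model}

A host with $i$ parasites loses one of them at rate $i\sigma$, dies at rate
$\kappa+i\alpha$, and gives birth to an uninfected host at rate
$\beta\vartheta^i$, where $0\le\vartheta\le1$. It gains a parasite at rate
$\lambda\varphi(x_N)$, where
$\varphi(\xi):=\sum_ii\xi^i/(c'+\sum_i\xi^i)$ and $c'>0$. The matrix $A$ is the
drift of the first three kinds of transition, and
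$F^k(\xi)=\lambda\varphi(\xi)(\xi^{k-1}-\xi^k)$.

Property (a) holds with $c=\beta+\lambda$, and (b) with $w=\beta$. For (c), note
that $w-(A^T\one)(i)\ge\kappa+i\alpha$. The deaths of parasites and of hosts
thus contribute at most $\xi^T\Gamma f$ to the left-hand side
of~\eqref{varbound}. Births and infections contribute at most
\[
 \beta\nm\xi f(0)^2+2\lambda\varphi(\xi)\sum_k(\xi^{k-1}+\xi^k)f(k)^2 .
\]
Since $\varphi(\xi)\le\nm\xi/c'$, (c) holds with $\Lambda=1$. Finally,
$|A_{kk}|=O(k+1)$, so that we can take $d=1$.

\subsection{Arrigoni's model}

There are $N$ patches, so that $\sum_i\xi^i=1$ for all states~$\xi$; we assume
the same of~$x(0)$. In a patch of size~$i$, each animal gives birth at
rate~$\beta_i$, dies at rate~$d_i$ and migrates at rate~$\gamma$. A migrant
survives with probability~$\rho$, and then settles in a uniformly chosen patch.
Each patch is emptied by catastrophes at rate~$\kappa$. As in [BL], the
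$\beta_i$ are bounded. We allow the $d_i$ to grow exponentially, where [BL] has
$d_i=O(i)$. Writing $s(\xi):=\sum_ii\xi^i$, we take
\begin{gather*}
 A_{i+1,i}=i\beta_i,\qquad A_{i-1,i}=i(d_i+\gamma),\qquad
 A_{ii}=-\kappa-i(\beta_i+d_i+\gamma),\\
 F^k(\xi)=\rho\gamma s(\xi)(\xi^{k-1}-\xi^k)+\kappa\one_{\{k=0\}} .
\end{gather*}

A migrant that returns to its own patch changes nothing. Migration from a patch
of size~$i$ to a different patch of size~$k$ thus has rate
$N\rho\gamma i\xi^i(\xi^k-N^{-1}\one_{\{k=i\}})$, and the exact drift is
$A\xi+F_N(\xi)$, where
\[
 F_N(\xi)=F(\xi)-\rho\gamma\sum_{i\ge1}\frac iN\,\xi^i
 \bigl(e^{(i+1)}-2e^{(i)}+e^{(i-1)}\bigr).
\]
If $\xi^i>0$, then $i/N\le\nm\xi$. Hence $|F|$ and $|F_N|$ are at most~$b$ for
suitable~$C$, and \eqref{FN} holds with $c_0=4\rho\gamma(\Xi_T+1)$ and
\[
 \eps:=\eps_N+\sup_i\{\min(1,i/N)\,\mu(i)/\nu(i)\}.
\]
The supremum tends to zero for any $\nu$ satisfying~\eqref{nu}. For $\nu=\nu_r$,
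it is at most $N^{-\min(1,r-1)}=O(\psi_N)$. By the remark in
Section~\ref{approx}, Corollaries \ref{power} and~\ref{lln} are therefore
unaffected by the difference between $F_N$ and~$F$.

Property (a) holds with $c=\sup_i\beta_i$, and (b) with
$w=r2^{r-1}\sup_i\beta_i$. For (c), a successful migration has
\[
 (f^TJ)^2\le2\{f(i-1)-f(i)\}^2+4f(k)^2+4f(k+1)^2,
\]
and a catastrophe has $(f^TJ)^2\le2f(i)^2+2f(0)^2$. Since
$w-(A^T\one)(i)\ge\kappa$, the left-hand side of \eqref{varbound} is at most
\[
 2\xi^T\Gamma f+4\rho\gamma s(\xi)\sum_k(\xi^{k-1}+\xi^k)f(k)^2+2\kappa f(0)^2,
\]
and (c) holds with $\Lambda=2$.

\subsection{Lower bounds}

The constant in Theorem~\ref{main} is uniform over initial conditions with given
$L$ and~$C_*$. In this uniform sense, the order $\psi_N$ cannot be improved, even
if there is no initial error.

\begin{theorem}\label{lower}
Let $0\le p<r$, $d\ge1$ and $T>0$. There are a model satisfying the conditions
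of Corollary~\ref{power} with $F=b=0$, initial states $x(0)=x_N(0)$ with
$\sup_N\|x_N(0)\|_{\nu_r}<\infty$, and a constant $c>0$, such that
\[
 \liminf_{N\to\infty}\pr[\delta_N^*\ge c\,\psi_N(p,r,d)]>0 .
\]
\end{theorem}

\begin{proof}
In both models below, individuals change type independently of one another.
Thus \eqref{varbound} holds with $w=0$, $\Lambda=1$ and $b=0$, and
$x(t)=\E x_N(t)$.

\emph{Suppose first that $d=1$ or that $r>2p+d$.} Let each individual move from
type $i$ to type $i-1$ at rate~$i$. Starting from~$i$, it has type~$k$ at
time~$T$ with probability $P_{ik}:=\pr[\mathrm{Bi}(i,e^{-T})=k]$. For $k\ge1$,
these probabilities are at most $\max(e^{-T},1-e^{-T})<1$. Also, $e^{-T}P_{ik}$
is the chance that the $(k+1)$st success in a sequence of Bernoulli trials
occurs at trial $i+1$. By Markov's inequality, therefore,
$\sum_{i\le i(k)}P_{ik}\ge1/2$, where $i(k):=\lfloor2(k+1)e^T\rfloor$. If
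$X_N^i(0)$ is non-increasing in~$i$, it follows that
\[
 v_k:=\operatorname{Var}X_N^k(T)\ge c\,\E X_N^k(T)\ge\tfrac12c\,X_N^{i(k)}(0),
 \qquad k\ge1 .
\]

Consider those $k\ge1$ for which $X_N^{i(k)}(0)\ge1$, so that $v_k$ is bounded
away from zero. As a centred sum of independent indicators,
$S_k:=X_N^k(T)-\E X_N^k(T)$ has $\E S_k^4\le3v_k^2+v_k$. H\"older's inequality
then gives $\E|S_k|\ge v_k^{3/2}(\E S_k^4)^{-1/2}\ge c\sqrt{v_k}$. So the sum
$S:=\sum_k\nu_p(k)|S_k|$ over these~$k$ satisfies
$\E S\ge c\sum_k\nu_p(k)\sqrt{v_k}\ge c(\E S^2)^{1/2}$. By the Paley--Zygmund
inequality,
\[
 \delta_N(T)\ge\frac cN\sum_{k\ge1}(k+1)^p\sqrt{X_N^{i(k)}(0)}
\]
with probability bounded away from zero. We now choose
\[
 X_N^i(0):=
 \begin{cases}
  \lfloor N/(i(1)+1)\rfloor\,\one_{\{i\le i(1)\}}, & r>2p+1,\\
  \lfloor N(i+1)^{-r-1}/\log N\rfloor, & r=2p+1,\\
  \one_{\{i+1\le N^{1/(r+1)}\}}, & r<2p+1 .
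 \end{cases}
\]
In each case, $\|x_N(0)\|_{\nu_r}$ is bounded and the lower bound is of
order~$\psi_N$. In the second case, this is because the $k$th summand is of order
$k^{-1}\sqrt{N/\log N}$ for all $k$ up to a positive power of~$N$.

\emph{Now suppose that $d>1$ and $r\le2p+d$.} For $l\ge1$, put $u_l:=2^{ld}$. Let
each individual with type in $\{2^l,2^l+1\}$ redraw its type uniformly from this
pair at rate~$e^{u_l}$, and let there be no other transitions. Let $\mu$ and
$\nu$ be $\nu_p$ and~$\nu_r$, modified to take the same value at $2^l+1$ as
at~$2^l$. For $l$ in a set~$\mathcal L$, start with $n_l$ individuals of each of
the two types in the $l$th pair, so that $x$ is constant. Our choices will
satisfy $N^c\le u_l\le n_l\le N$ for $l\in\mathcal L$, and hence
$|\mathcal L|=O(\log N)$.

Fix $\beta\in(2^{-d},1)$, and put $\eta:=(1-\beta)/2$ and
$j_l:=\lfloor\frac12\sqrt{\eta n_lu_l}\rfloor$. Starting from any stopping time,
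take a window of length $e^{-\beta u_l}$, and divide it into
$\lceil e^{\eta u_l}\rceil$ equal parts. Then each of the following events has
probability $1-o(N^{-1})$.
\begin{itemize}
\item No individual in an earlier pair moves during the window. Indeed, each
does so with probability at most $e^{-(\beta-2^{-d})u_l}$.
\item Every individual in the $l$th pair redraws its type during every part.
Indeed, each failure has probability at most $\exp(-\frac12e^{\eta u_l})$.
\item At the end of some part, exactly $n_l+j_l$ individuals have type~$2^l$.
Indeed, given the second event, the counts at these times are independent
$\mathrm{Bi}(2n_l,\frac12)$ variables. As $j_l\le n_l/2$, each takes the value
$n_l+j_l$ with probability at least
$(2n_l+1)^{-1}(1-j_l/n_l)^{j_l}\ge(3N)^{-1}e^{-\eta u_l/2}$.
\end{itemize}
Apply this to the indices $l\in\mathcal L$ in increasing order, starting each
window at the moment when the previous pair reaches its target. The total time
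used tends to zero. With probability tending to one, all the pairs are at their
targets at the final time, and then
$\delta_N^*\ge N^{-1}\sum_{l\in\mathcal L}2^{lp}j_l$.

If $r<2p+d$, let $\mathcal L$ consist of the largest $l$ with $2^{l(r+d)}\le N$,
and take $n_l:=\lceil u_l\rceil$. If $r=2p+d$, take
$\mathcal L:=\{l\colon N^{1/4}\le2^{l(r+d)}\le N^{1/2}\}$ and
$n_l:=\lfloor2^{-lr}N/\log N\rfloor$. In both cases, $N^{-1}\sum_l2^{lr}n_l$ is
bounded, and $N^{-1}\sum_l2^{lp}j_l$ is of order~$\psi_N$.
\end{proof}

The death process in the first part of the proof is a special case of
Kretzschmar's model. It is also a special case of Arrigoni's, once empty patches
are added to bring the total to~$N$. Hence all three rates in \eqref{three} are
attained within each of the two families.

\subsection{Three counterexamples}\label{counter}

\noindent\emph{A large jump term is needed in Theorem~\ref{rootN}.}
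Let the only transitions be immigrations, with
$\alpha_{e^{(k)}}:=4^{-k}(k+1)^{-6}$, and let $x_N(0)=x(0)=e^{(0)}$. Take $A=0$,
$F$ constant, $\mu(k)=2^k$ and $\zeta(k)=4^k(k+1)^4$. Both
$\sum_k\alpha_{e^{(k)}}\zeta(k)$ and $\sum_k\mu(k)/\sqrt{\zeta(k)}$ are finite.
All the hypotheses of [BL, Theorem~4.7] therefore hold, taking $\nu=\mu$,
$r_{\max}^{(1)}=2$ and $r_{\max}^{(2)}=1$ in the notation of that paper. Given
$c>0$, let $k$ be the least integer with $2^k>2c\sqrt{N\log N}$. An immigrant of
type~$k$ arrives before time~$T$ with probability of order $(\log N)^{-7}$. Since
$x$ is continuous, this forces $\delta_N^*>c\sqrt{\log N/N}$. So the exceptional
probability cannot be $O(N^{-1}\log N)$ in general. The discrepancy arises in the
proof of part~2 of [BL, Lemma~4.5], where the total jump rate lacks the
factor~$N$ from~\eqref{rates}. None of the results that we use from [BL] depends
on that lemma.

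\medskip
\noindent\emph{Condition \eqref{varbound} cannot be omitted from
Theorem~\ref{main}.}
Let each individual of type~$k$ die at rate~$2^k$, and produce a copy of itself
at rate~$2^k$. We can take $A=0$, $F=b=0$, $\mu=\nu_p$ and $\nu=\nu_r$. Start
with $\lfloor N(k+1)^{-r}\rfloor$ individuals of type $k=\lceil2\log_2N\rceil$,
and let $x(0)=x_N(0)$. Each line of descent survives until time~$T$ with
probability $(1+2^kT)^{-1}$. With probability tending to one, the population is
thus extinct at time~$T$, and the error is of order $(\log N)^{p-r}$.

\medskip
\noindent\emph{Non-explosion of the chain \eqref{Q} cannot be omitted from
Corollary~\ref{lln}.}
Let $N$ independent individuals start in type~1. From $k\ge1$, each moves to
$k+1$ at rate~$2^k$ and to $k-1$ at rate~$2^{k+1}$, and it is absorbed at~0 after
finitely many steps. With $\mu(k)=2^k$, we have $A^T\mu=0$, and
Assumption~\ref{var} holds with $F=b=0$. An individual reaches type~$n$ with
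probability $1/(2^n-1)$. Conditionally on this, its mean number of earlier visits
to any $k\ge1$ is at most~3, and each visit has mean length $2^{-k}/3$. The
conditional mean time to reach~$n$ is thus at most~1, and so $n$ is reached by
time $T=2$ with probability at least $2^{-n-1}$. Take $n=\lceil\log_2N\rceil$,
where $N\ge3$. With probability at least $1-e^{-1/4}$, the process $x_N$ then
makes a jump of $\mu$-norm at least~1 by time~$T$, and $\delta_N^*\ge1/2$.

\end{document}
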